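\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Sym}{\operatorname{Sym}^2}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Twisted symmetric squares and theta series]{Twisted symmetric square $L$-functions and products of theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic newform of any weight, level and nebentypus, and let $\chi$ have conductor $q^{\ell}$ with $q$ prime and $\ell>1$. We give a short proof of Munshi's subconvexity theorem for $L(\frac12,\Sym f\otimes\chi)$, in the explicit form
$$
L\left(\tfrac12,\Sym f\otimes\chi\right)\ll_{f,\ell,\varepsilon} q^{\frac34\ell-\delta_\ell+\varepsilon},\qquad \delta_\ell=\tfrac18\left\lfloor\tfrac{2\ell}{3}\right\rfloor .
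$$
This includes his value $\delta_3=\frac14$. The main estimate comes from one application of Poisson summation to a product of two theta series, followed by Parseval's identity on a finite group.
\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}
\label{intro}

Fix a newform $f\in S_k(N_f,\psi_f)$, and let $\chi$ run over the primitive Dirichlet characters of conductor $Q=q^\ell$, where $q$ is prime. Convexity bounds the central value of $L(s,\Sym f\otimes\chi)$ by $Q^{3/4+\varepsilon}$. Munshi \cite{M1} showed that this exponent can be lowered whenever $\ell>1$. Our purpose is to give a simple proof of his theorem, with an explicit saving.

\begin{theorem}
\label{mthm}
Let $f$ be a newform of weight $k$, level $N_f$ and nebentypus $\psi_f$, and let $\ell>1$. For every prime $q$ and every primitive character $\chi$ modulo $q^\ell$ we have
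$$
L\left(\tfrac12,\Sym f\otimes\chi\right)\ll_{f,\ell,\varepsilon} q^{\frac34\ell-\delta_\ell+\varepsilon},\qquad\text{where}\quad \delta_\ell=\tfrac18\left\lfloor\tfrac{2\ell}{3}\right\rfloor>0 .
$$
\end{theorem}

In \cite{M1} the theorem is stated with an unspecified $\delta_\ell>0$, and the details are written out for $N_f=1$ and $\ell=3$, where $\delta_3=\frac14$. That argument uses the Petersson formula, two rounds of reciprocity and Poisson summation, the Weil bound, and Heath-Brown's quadratic large sieve.

Several other approaches to twists in degree three are now available. For prime power conductors and full level there is the work of Munshi \cite{M2} in the depth aspect, and that of Sun and Zhao \cite{SZ}, whose circle method bound is subconvex for $\ell>10$. Ganguly, Humphries, Lin and Nunes \cite{GHLN}, extending work of Blomer \cite{Bl}, reach the exponent $5/8$ for self-dual forms on $SL_3(\Z)$ and all conductors. This is a better exponent than ours. It rests on the Kuznetsov and Voronoi formulae, the nonnegativity of central values and deep bounds for character sums. The shortest argument known to us in this area is that of Holowinsky and Nelson \cite{HN}, who simplified \cite{M3}; see \cite{Be}, \cite{Sc} for extensions. It concerns prime conductors, and it needs the $GL(3)$ Voronoi formula and estimates for correlations of Kloosterman sums.

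The proof below uses no trace formula, Voronoi formula, spectral expansion, large sieve or stationary phase, and no Kloosterman sums occur in it. It treats all $\ell>1$ and all levels together. Apart from classical facts about Hecke operators and theta series, we quote only Deligne's bound and the basic analytic properties of the $L$-function.

For a given $\ell$ only finitely many $\chi$ have $q\mid 2N_f$, so we assume from now on that $q\nmid 2N_f$. Write $f(z)=\sum\lambda_f(n)n^{(k-1)/2}e(nz)$ with $z=x+iy$, and write $\chi(-1)=(-1)^\nu$ with $\nu\in\{0,1\}$. Put
$$
F(z)=y^{\frac k2}f(z),\qquad
\Theta(z)=y^{\frac14+\frac\nu2}\sum_{n\geq 1}\overline{\chi}(n)n^\nu e(n^2z),\qquad
\Phi=F\,\overline{\Theta}.
$$
As in Shimura's work \cite{Sh2}, the $L$-function is essentially the Mellin transform of the constant term of $\Phi$.

If a function $G$ on the upper half-plane $\mathbb H$ is invariant under a congruence subgroup, let $\Av(G)$ be its mean value on the quotient with respect to $d\mu=y^{-2}dx\,dy$. This does not depend on the subgroup, and it is unchanged by the substitutions $z\mapsto gz$ with $g\in GL_2^+(\Q)$. We write
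$$
\langle\Psi_1,\Psi_2\rangle=\Av(\Psi_1\overline{\Psi}_2),\qquad \|\Psi\|^2=\langle\Psi,\Psi\rangle,\qquad \Psi^\beta(z)=\Psi(z+\beta).
$$
Our main estimate says that the rational translates of $\Phi$ are nearly orthogonal.

\begin{theorem}
\label{thm2}
Let $\beta\in\Q$ have exact denominator $mR$, where $(m,2qN_f)=1$ and $R\geq 1$ is a power of $q$ with $R^3\leq Q^2$. Then
$$
\langle\Phi^\beta,\Phi\rangle\ll_{f,\varepsilon}\frac{(mR)^\varepsilon}{m^{3/2}R}+\frac{m^{1/2}R^2}{Q^2}.
$$
\end{theorem}

We apply this to the average
\begin{align}
\label{U}
U=\frac1{R_0}\sum_{b\bmod R_0}\Phi^{b/R_0},\qquad R_0=q^{\lfloor 2\ell/3\rfloor},
\end{align}
which has the same constant term as $\Phi$. We have $\langle U^\alpha,U\rangle=R_0^{-1}\sum_b\langle\Phi^{\alpha+b/R_0},\Phi\rangle$, and for each $R\mid R_0$ at most $R$ of the fractions $b/R_0$ have denominator $R$. So Theorem~\ref{thm2} has the following consequence.

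\begin{corollary}
\label{cor}
If $\alpha\in\Q$ has exact denominator $m$ and $(m,2qN_f)=1$, then
$$
\langle U^\alpha,U\rangle\ll_{f,\varepsilon}\frac{(mQ)^\varepsilon}{m^{3/2}R_0}+\frac{m^{1/2}R_0^2}{Q^2}.
$$
\end{corollary}

The framework is borrowed. Bounding a period by Cauchy's inequality and regrouping the resulting four factors is the method of Bernstein and Reznikov \cite{BR} and of Michel and Venkatesh \cite{MV}, and amplification goes back to Duke, Friedlander and Iwaniec \cite{DFI}. The closest work is that of Nelson \cite{N1}. He applied this method to Shimura's integral, in a problem where $f$ varies, and used his observation \cite{N2} that a product of two theta series has no cuspidal component. Lemma~\ref{product} below is a classical form of that observation. What we add is the local estimate of Section~\ref{sec-char}, which allows us to replace the spectral expansion by the triangle inequality.

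%=====================================================================
\section{Sketch of the proof}

The function $\Phi$ is automorphic on a group of index about $Q^2$. Since $\chi$ is not quadratic, there is an elementary Bessel inequality for its constant term (Section~\ref{sec-const}). Roughly, it bounds the central value by $Q\|\Phi\|$, and equally by $Q\|U\|$. Corollary~\ref{cor} with $\alpha=0$ gives
$$
\|U\|^2\ll Q^\varepsilon R_0^{-1}+R_0^2Q^{-2}.
$$
For $\ell=3$ both terms have size $q^{-2}$, and we already obtain the bound $q^{2+\varepsilon}$. When $3\nmid\ell$ the first term is the larger one, and a short amplifier restores the balance (Section~\ref{sec-amp}). Only for $\ell=2$ and $\ell=4$ is this last step needed to break convexity.

To prove Theorem~\ref{thm2} we write $\Phi^\beta\overline\Phi=G\cdot\Theta\overline{\Theta^\beta}$ with $G=F^\beta\overline F$. Poisson summation (Section~\ref{sec-poi}) turns the second factor into a lattice sum
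$$
\sum_{(c,d)}W(c,d)\,K\!\left(|cz+d|^2/y\right).
$$
The term $(c,d)=(0,0)$ leads to a Hecke eigenvalue of $f$ (Section~\ref{sec-zero}). For the other terms we use only that $G$ is bounded and that its level does not involve $\chi$. The latter allows us to average $W$ over the group which fixes $G$. At the prime $q$ the averaged function lives on a set of measure about $R^3/Q^2$, and its mean size there is $O(1/R)$ (Section~\ref{sec-char}). The product of these two numbers is the factor $R^2/Q^2$ in Theorem~\ref{thm2}.

%=====================================================================
\section{Preliminaries}
\label{prelim}

From now on $0<\varepsilon<\frac14$, and implied constants depend at most on $f$ and $\varepsilon$. By Deligne's theorem \cite{D} (see \cite{DS} for $k=1$) we have $\lambda_f(n)\ll n^\varepsilon$. Let $L(s)=L(s,\Sym f\otimes\chi)$. For $\operatorname{Re}s>1$ we have
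$$
L(s)=B(s)\,L(2s,\chi^2\psi_f^2)\,D(s),\qquad D(s)=\sum_{n\geq1}\frac{\lambda_f(n^2)\chi(n)}{n^s},
$$
where $B(s)$ is a product of $O(1)$ factors $(1-\alpha p^{-s})^{\pm1}$ with $p\mid N_f$ and $|\alpha|\leq1$. As $\chi$ is ramified at a prime not dividing $N_f$, the function $L(s)$ is entire and grows polynomially in vertical strips. It has a functional equation relating $L(s)$ to $\overline{L(1-\bar s)}$, with conductor $O(Q^3)$ and three gamma factors $\Gamma(\frac{s+\kappa_j}2)$, where $0\leq\kappa_j\ll1$ (see \cite{GJ}). Therefore
$$
L(\tfrac12-\varepsilon+it)\ll (Q(1+|t|))^{3\varepsilon}\,|L(\tfrac12+\varepsilon+it)|,\qquad L(\tfrac12+\varepsilon+it)\ll |D(\tfrac12+\varepsilon+it)|.
$$
The maximum principle for $e^{s^2}L(s)$ in the strip $|\operatorname{Re}s-\frac12|\leq\varepsilon$ gives
\begin{align}
\label{reduce}
L(\tfrac12)\ll Q^{3\varepsilon}\sup_{t\in\R}\,e^{-|t|}\,|D(\tfrac12+\varepsilon+it)|.
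\end{align}

Let $\Gamma=\Gamma_0(4N_fQ^2)$ and $\kappa=k-\nu-\frac12$. The transformation law of the theta series \cite[Proposition 2.2]{Sh1} shows that $\Phi(\gamma z)=J(\gamma,z)\Phi(z)$ for $\gamma=\mat abcd\in\Gamma$, where
$$
J(\gamma,z)=\omega(c,d)\left(\frac{cz+d}{|cz+d|}\right)^{\kappa},\qquad
\omega(c,d)=\chi(d)\psi_f(d)\,\epsilon_d\left(\frac cd\right).
$$
Here $\epsilon_d$ is $1$ or $i$ according as $d\equiv1$ or $3\bmod 4$, and $(\frac cd)$ is the Kronecker symbol. If $c\neq0$, then $(\frac cd)=(\frac{c/Q^2}{d})$ with $4\mid c/Q^2$, so that
\begin{align}
\label{period}
\omega(c,d)\ \text{ depends only on $c$ and on $d$ modulo $c/Q$.}
\end{align}
The group $\Gamma$ acts on functions by $(\Psi|\gamma)(z)=\overline{J(\gamma,z)}\Psi(\gamma z)$, and this action preserves inner products. Let $\mathcal V$ be the space of bounded continuous functions fixed by $\Gamma$. Since $f$ is cuspidal, $F\ll1$ and $\Phi\in\mathcal V$.

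We give $\Z_p$ measure one, and we write $e_p$ for the character of $\Q_p/\Z_p$ with $e_p(a/p^j)=e(a/p^j)$ for $a\in\Z$. Thus $e(\alpha)=\prod_pe_p(\alpha)$ for $\alpha\in\Q$. Let $\mathbb A$ be the ring of finite adeles. For a locally constant function $w$ of compact support on $\mathbb A^2$, put
$$
E_w(z)=\sum_{\substack{(c,d)\in\Q^2\\(c,d)\neq(0,0)}}w(c,d)\,K\!\left(\frac{|cz+d|^2}{y}\right),\qquad
K(u)=\begin{cases}\frac12e^{-\pi u}&\text{if $\nu=0$},\\[2pt] \frac18(\frac1{2\pi}-u)e^{-\pi u}&\text{if $\nu=1$}.\end{cases}
$$
Matrices act on the row vector $\mathbf v=(c,d)$ from the right. For $\gamma\in SL_2(\Z)$ we have
\begin{align}
\label{equiv}
E_w(\gamma z)=E_{w'}(z),\qquad\text{where}\quad w'(\mathbf v)=w(\mathbf v\gamma^{-1}).
\end{align}
The next lemma is a form of Siegel's mean value formula \cite{Si}.

\begin{lemma}
\label{siegel}
We have $\Av|E_w|\ll\|w\|_1$, where the norm is that of $L^1(\mathbb A^2)$.
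\end{lemma}

\begin{proof}
Replace $w$ and $K$ by their absolute values. It is then enough to show that $\Av(E_w)=\pi\int_{\mathbb A^2} w\int_0^\infty K$. By \eqref{equiv} neither side changes when $w$ is averaged over $SL_2(\Z)$. An invariant $w$ is a finite linear combination of the indicator functions of the sets $t\widehat\Z^2$ with $t\in\Q_{>0}$. Such a set has measure $t^{-2}$, and for its indicator function unfolding gives
\[
\Av(E_w)=\frac3\pi\cdot2\sum_{n\geq1}\int_0^\infty K\!\left(\frac{t^2n^2}y\right)\frac{dy}{y^2}=\frac\pi{t^2}\int_0^\infty K(u)\,du. \qedhere
\]
\end{proof}

%=====================================================================
\section{Poisson summation}
\label{sec-poi}

In this section and the next two, $\beta$, $m$ and $R$ are as in Theorem~\ref{thm2}. Let $A$ be the set of $n\in\Z_q$ which are congruent modulo $q$ to one of $1,2,\dots,\frac{q-1}2$. Then
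\begin{align}
\label{half}
\Z_q^\times=A\sqcup(-A)\qquad\text{and}\qquad A+A\subset\Z_q^\times .
\end{align}
Let $\phi_q$ be the function on $\Q_q$ which equals $\overline\chi$ on $A$ and vanishes elsewhere. For $p\neq q$ let $\phi_p$ be the indicator function of $\Z_p$. Since $\overline\chi(n)n^\nu$ is even, we have
$$
\Theta(z)=y^{\frac14}\sum_{n\in\Z}\phi_q(n)\rho(n\sqrt y)e(n^2x),\qquad \rho(t)=t^\nu e^{-2\pi t^2}.
$$
Define $W=\prod_pW_p$ on $\mathbb A^2$ by
\begin{align}
\label{Wp}
W_p(c,d)=\int_{\Q_p}\phi_p(n+c)\overline{\phi_p(n)}\,e_p\bigl(-\beta n^2-d(2n+c)\bigr)\,dn .
\end{align}
Each $W_p$ is locally constant with compact support, and $|W_p|\leq1$. For $p\neq q$ and $c\in\Z_p$ the integral is a quadratic Gauss sum if $p\mid m$, and the integral of an additive character if $p\nmid m$. Hence for $p\neq q$ we have
\begin{align}
\label{away}
|W_p|=|m|_p^{1/2}\ \text{ on }\ \Z_p\times(2m)^{-1}\Z_p,\qquad W_p=0\ \text{ elsewhere}.
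\end{align}
These $W_p$ are periodic modulo $2m\Z_p^2$, and so they are invariant under the principal congruence subgroup $\Gamma(4m^2)$. For $p\nmid 2mq$, the function $W_p$ is the indicator function of $\Z_p^2$.

\begin{lemma}
\label{product}
We have $\Theta\,\overline{\Theta^\beta}=K(0)W(0,0)+E_W$.
\end{lemma}

\begin{proof}
Calling the two summation variables $n+c$ and $n$, we write the left side as
$$
\sqrt y\sum_{c\in\Z}\sum_{n\in\Z}\alpha_c(n)\,\rho((n+c)\sqrt y)\,\rho(n\sqrt y)\,e(cx(2n+c)),
$$
where $\alpha_c(n)=\phi_q(n+c)\overline{\phi_q(n)}e(-\beta n^2)$ is periodic in $n$. Apply Poisson summation in $n$, and call the frequencies $2d$, with $d\in\Q$. The term indexed by $(c,d)$ is a product of two factors. One is the mean value of $\alpha_c(n)e(-d(2n+c))$ over $n\in\Z$, which is $W(c,d)$ by the Chinese remainder theorem. The other is
\begin{multline*}
\sqrt y\int_\R\rho((t+c)\sqrt y)\,\rho(t\sqrt y)\,e\bigl((cx+d)(2t+c)\bigr)\,dt\\
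=\frac12\int_\R\left(\frac{\tau^2-u^2}4\right)^{\nu}e^{-\pi(\tau^2+u^2)}e(v\tau)\,d\tau=K(u^2+v^2),
\end{multline*}
where $\tau=(2t+c)\sqrt y$, $u=c\sqrt y$ and $v=(cx+d)/\sqrt y$. Finally $u^2+v^2=|cz+d|^2/y$, and $W(c,d)=0$ for rational $c\notin\Z$.
\end{proof}

Put $G=F^\beta\overline F$ and $n_\beta=\mat1\beta01$, and consider the compact open group
$$
H=SL_2(\Z_q)\cap n_\beta^{-1}SL_2(\Z_q)\,n_\beta .
$$
Let $W_q^\natural(\mathbf v)=\int_HW_q(\mathbf vh)\,dh$, where $H$ has measure one.

\begin{lemma}
\label{split}
We have $\langle\Phi^\beta,\Phi\rangle\ll m^{-1/2}\,|\langle F^\beta,F\rangle|+m^{1/2}\,\|W_q^\natural\|_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{product},
$$
\langle\Phi^\beta,\Phi\rangle=K(0)W(0,0)\langle F^\beta,F\rangle+\Av(GE_W),
$$
and $|W(0,0)|\leq m^{-1/2}$ by \eqref{away}. Let $\gamma\in\Gamma(4N_fm^2)\cap H$. The matrix $n_\beta\gamma n_\beta^{-1}$ is integral at every prime and lies in $\Gamma(N_f)$. Its automorphy factor at $z+\beta$ equals that of $\gamma$ at $z$, so $G(\gamma z)=G(z)$. Also $\gamma$ fixes $W_p$ for every $p\neq q$. By \eqref{equiv}, the number $\Av(GE_W)$ is therefore unchanged when $W_q$ is translated by $\gamma$. These $\gamma$ are dense in $H$, so we may replace $W_q$ by $W_q^\natural$. Now use $G\ll1$ and Lemma~\ref{siegel}, noting that $\prod_{p\neq q}\|W_p\|_1=2m^{1/2}$ by \eqref{away}.
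\end{proof}

%=====================================================================
\section{The character sum $W_q(c,d)$}
\label{sec-char}

We first show that $W_q$ has mean zero on boxes which are not too small.

\begin{lemma}
\label{box}
Let $i,j\in\Z$ with $i<\ell$, and let $c_0\in\Q_q$ and $d_0\in q^{j+1-\ell}\Z_q$. Then the integral of $W_q$ over $(c_0+q^i\Z_q)\times(d_0+q^j\Z_q)$ is zero.
\end{lemma}

\begin{proof}
Put $n'=n+c$ in \eqref{Wp}. The integral becomes
$$
\iint_{\substack{n,n'\in A\\ n'-n\in c_0+q^i\Z_q}}\overline\chi(n')\chi(n)\,e_q\bigl(-\beta n^2-d_0(n+n')\bigr)
\left[\int_{q^j\Z_q}e_q(-t(n+n'))\,dt\right]dn\,dn'.
$$
By \eqref{half} the number $n+n'$ is a unit. So the bracket vanishes if $j<0$. If $j\geq0$, the bracket is constant and $q^{\ell-1}d_0\in\Z_q$. Since $\ell>1$ and $i<\ell$, the domain and all factors other than $\overline\chi(n')$ are then invariant under translating $n'$ by $q^{\ell-1}\Z_q$. As $\chi$ is primitive, $\overline\chi$ has mean zero on each coset of this group.
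\end{proof}

\begin{lemma}
\label{local}
We have $\|W_q^\natural\|_1\ll R^2/Q^2$.
\end{lemma}

\begin{proof}
If $R=1$, then $H=SL_2(\Z_q)$, whose nonzero orbits are the sets $q^i\Z_q^2\setminus q^{i+1}\Z_q^2$. The integral $I_i$ of $W_q$ over $q^i\Z_q^2$ satisfies $|I_i|\leq q^{-2i}$, and it vanishes for $i<\ell$ by Lemma~\ref{box}. Hence $\|W_q^\natural\|_1=\sum_i|I_i-I_{i+1}|\ll Q^{-2}$.

Now let $R>1$. Write $\beta=a/R$ with $a\in\Z_q^\times$, and put $P=Q/R$. The hypothesis $R^3\leq Q^2$ gives
$$
q\mid P,\qquad R\mid P^2,\qquad Q\mid P^3 .
$$
Introduce coordinates $\xi=(\xi_1,\xi_2)$ on $\Q_q^2$ by
$$
d=\frac PR\,\xi_1,\qquad d-\beta c=\frac PR\,\xi_2,\qquad\text{so that}\qquad c=\frac Pa(\xi_1-\xi_2).
$$
The group $H$ is the common stabilizer in $SL_2(\Q_q)$ of the lattices $\{c,d\in\Z_q\}$ and $\{c,\,d-\beta c\in\Z_q\}$. In the new coordinates these are $P^{-1}(R\Z_q\times\Z_q)$ and $P^{-1}(\Z_q\times R\Z_q)$. So $H$ acts on $\xi$ as the group of all matrices in $SL_2(\Z_q)$ which are diagonal modulo $R$. In particular it preserves the set
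$$
\Omega=\{\xi\in\Z_q^2\}=\{c\in P\Z_q,\ d\in (P/R)\Z_q\},
$$
whose measure in the variables $(c,d)$ is $R/P^2=R^3/Q^2$.

We claim that $W_q^\natural$ vanishes outside $\Omega$. A point $(c_0,d_0)\notin\Omega$ has coordinates $\xi$ with $q^r\xi$ a primitive vector of $\Z_q^2$ for some $r\geq1$. Its orbit under the matrices congruent to the identity modulo $R$ is $\xi+Rq^{-r}\Z_q^2$. In the variables $(c,d)$ this is a box with
$$
q^i=Qq^{-r},\qquad q^j=Pq^{-r},\qquad d_0\in q^jR^{-1}\Z_q .
$$
Since $R\leq q^{\ell-1}$, Lemma~\ref{box} applies. Thus the average of $W_q$ over this subgroup of $H$ already vanishes outside $\Omega$, which proves the claim.

On $\Omega$ we use a case of Postnikov's formula. For $t,t'\in P\Z_q$ we have $\frac{t+t'}{1+tt'}\equiv t+t'\bmod Q$, because $Q\mid P^3$. Hence $t\mapsto\overline\chi(\frac{1+t}{1-t})$ is an additive character of $P\Z_q$. Since $\chi$ has conductor $Q$, this character equals $e_q(2abt/Q)$ for some $b\in\Z_q^\times$. Now replace $n$ by $n-c/2$ in \eqref{Wp}, and take $t=c/(2n)$. On $\Omega$ we have $q\mid c$ and $\beta c^2\in\Z_q$, and we obtain
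\begin{align*}
W_q(c,d)&=\int_A\overline\chi\left(\frac{n+c/2}{n-c/2}\right)e_q\bigl(-\beta n^2-(2d-\beta c)n\bigr)\,dn\\
&=\frac1R\sum_{\substack{n\bmod R\\ n\in A}}e_q\left(\frac{-an^2+\xi_1(b/n-Pn)-\xi_2(b/n+Pn)}R\right).
\end{align*}
Let $\widetilde W$ be the average of this function over the elements $\xi\mapsto(u\xi_1,u^{-1}\xi_2)$ of $H$, where $u\in\Z_q^\times$. It is a trigonometric polynomial in $\xi\bmod R$, with one term for each pair $(n,u)$ modulo $R$. Each coefficient has absolute value $1/(R\varphi(R))$, and the frequencies are
$$
\bigl(u(b/n-Pn),\ -u^{-1}(b/n+Pn)\bigr)\bmod R .
$$
These frequencies are distinct. Indeed, as $R\mid P^2$, the product of the two entries is $-b^2/n^2\bmod R$. This determines $n$ up to sign, and so it determines $n\in A$. The first entry then determines $u$, since $b/n-Pn$ is a unit.

By Parseval's identity the mean square of $\widetilde W$ on $\Omega$ is at most $1/(R\varphi(R))\leq2/R^2$. So the mean of $|\widetilde W|$ on $\Omega$ is $O(1/R)$. Averaging further over $H$ cannot increase this mean, and we conclude that $\|W_q^\natural\|_1\ll R^{-1}\cdot R^3/Q^2$.
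\end{proof}

%=====================================================================
\section{The zero frequency}
\label{sec-zero}

The first term in Lemma~\ref{split} is handled by a standard computation with Hecke operators.

\begin{lemma}
\label{zero}
With $n=mR$ we have $\langle F^\beta,F\rangle\ll n^{-1+\varepsilon}$.
\end{lemma}

\begin{proof}
Consider the matrices $g=\mat ab0d$ with $a>0$, $ad=n^2$, $b\bmod d$ and $(a,b,d)=1$. Since $(n,N_f)=1$, they represent the cosets $\Gamma_0(N_f)g$ in a single double coset. Hence the functions $\psi_f(a)F(gz)$ are permuted transitively by the unitary action of $\Gamma_0(N_f)$ with weight $k$ and character $\psi_f$. This action fixes $F$, so they all have the same inner product with $F$. There are at least $n^2$ of them, and one of them is $\psi_f(n)F^\beta$. By M\"obius inversion and the definition of the Hecke operators, their sum is
$$
F\cdot\sum_{r\mid n}\mu(r)\psi_f(r)\,\frac nr\,\lambda_f\!\left(\frac{n^2}{r^2}\right).
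$$
The last sum is $O(n^{1+\varepsilon})$ by Deligne's bound, and the lemma follows.
\end{proof}

Lemmas~\ref{split}, \ref{local} and \ref{zero} together prove Theorem~\ref{thm2}, and with it Corollary~\ref{cor}.

%=====================================================================
\section{The constant term}
\label{sec-const}

For $\Psi\in\mathcal V$ put
$$
C_\Psi(y)=\int_0^1\Psi(x+iy)\,dx,\qquad M_\Psi(s)=\int_0^\infty C_\Psi(y)\,y^{\frac s2-\frac34}\,\frac{dy}y .
$$

\begin{lemma}
\label{bessel}
For $\Psi\in\mathcal V$ we have $\int_0^\infty|C_\Psi(y)|^2y^{-2}dy\ll Q^2\|\Psi\|^2$.
\end{lemma}

\begin{proof}
Let $h$ be continuous with compact support in $(0,\infty)$, and form the incomplete Eisenstein series
$$
\mathcal E(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\overline{J(\gamma,z)}\,h(\operatorname{Im}\gamma z),
$$
which lies in $\mathcal V$. Grouping the terms according to $c$ and $d\bmod c$, we find
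$$
C_{\mathcal E}(y)=h(y)+\sum_{\substack{c>0\\4N_fQ^2\mid c}}\ \sideset{}{^\star}\sum_{d\bmod c}\overline{\omega(c,d)}\int_\R\left(\frac z{|z|}\right)^{-\kappa}h\left(\frac y{c^2|z|^2}\right)dx .
$$
Since $q$ is odd and $\ell>1$, the character $\chi^2$ is nontrivial. Choose $u$ prime to $c$, with $\chi(u)^2\neq1$ and with $u\equiv1$ modulo the part of $c$ prime to $q$. Then $\omega(c,du^2)=\chi(u)^2\omega(c,d)$, so the sum over $d$ vanishes. Thus $C_{\mathcal E}=h$. Unfolding now gives
$$
\int_{\Gamma\backslash\mathbb H}\Psi\overline{\mathcal E}\,d\mu=\int_0^\infty C_\Psi\overline h\,\frac{dy}{y^2},\qquad
\int_{\Gamma\backslash\mathbb H}|\mathcal E|^2d\mu=\int_0^\infty|h|^2\frac{dy}{y^2}.
$$
As $h$ is arbitrary, Cauchy's inequality yields $\int_0^\infty|C_\Psi|^2y^{-2}dy\leq\int_{\Gamma\backslash\mathbb H}|\Psi|^2d\mu$. It remains to note that $\Gamma\backslash\mathbb H$ has volume $O(Q^2)$.
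\end{proof}

From the Fourier expansions of $F$ and $\Theta$ we get
$$
C_\Phi(y)=y^{\frac34}\sum_{n\geq1}\lambda_f(n^2)\chi(n)\,(n^2y)^{\frac{k+\nu-1}2}e^{-4\pi n^2y}.
$$
In particular $C_\Phi(y)\ll e^{-y}$ for $y\geq1$. Together with Lemma~\ref{bessel}, this shows that $M_\Phi(s)$ converges absolutely and is holomorphic for $\operatorname{Re}s>\frac12$. Termwise integration for $\operatorname{Re}s>1$ and analytic continuation give
\begin{align}
\label{mellin}
M_\Phi(s)=(4\pi)^{-\frac{s+k+\nu-1}2}\,\Gamma\left(\tfrac{s+k+\nu-1}2\right)D(s)\qquad(\operatorname{Re}s>\tfrac12).
\end{align}

\begin{lemma}
\label{UinV}
The function $U$ defined in \eqref{U} lies in $\mathcal V$, and $C_U=C_\Phi$.
\end{lemma}

\begin{proof}
The second assertion is clear. Let $\gamma\in\Gamma$ have bottom row $(c,d)$. For $b\in\Z$ put $b'=bd^2$ and $\gamma'=n_{b/R_0}\,\gamma\,n_{-b'/R_0}$. Since $R_0^2\mid c$, this matrix is integral. Its bottom row is $(c,\,d-cb'/R_0)$, so $\gamma'\in\Gamma$, and $J(\gamma',z+b'/R_0)=J(\gamma,z)$ by \eqref{period}. Hence $\Phi^{b/R_0}|\gamma=\Phi^{b'/R_0}$, and $\gamma$ permutes the terms of $U$.
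\end{proof}

%=====================================================================
\section{Amplification}
\label{sec-amp}

Let $p\nmid2qN_f$ be a prime. We recall the construction of Shimura's Hecke operator of index $p^2$ (see \cite[\S1]{Sh1}). Since $\omega(cp^2,d)=\omega(c,d)$ for $p\nmid d$, the function $U(z/p^2)$ is fixed by the subgroup of $\Gamma$ on which $p^2$ divides the upper right entry. The $p^2+p$ cosets of this subgroup correspond to the primitive upper triangular matrices $g$ of determinant $p^2$, normalized as in Lemma~\ref{zero}, through the relation $\mat100{p^2}\gamma=\gamma'g$ with $\gamma'\in\Gamma$. The translate of $U(z/p^2)$ by $\gamma$ is $\overline{J(\gamma,z)}J(\gamma',gz)\,U(gz)$. The factor in front is a constant of modulus one, and it equals $1$ when $\gamma$ is a translation. So the translates are
\begin{align}
\label{orbit}
U\left(\frac{z+b}{p^2}\right)\ \ (b\bmod p^2),\qquad \eta_b\,U\left(z+\frac bp\right)\ \ (0<b<p),\qquad \eta_0\,U(p^2z),
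\end{align}
where $|\eta_b|=1$. We will not need the values of the $\eta_b$. Let $T_p\in\mathcal V$ be the mean of these $p^2+p$ functions. Each of them is fixed by $\Gamma\cap\Gamma(p^2)$, and each has $T_p$ as its average over $\Gamma$.

Let $X_0$ be a sufficiently large constant, with $X_0>2N_f$ and $X_0^\varepsilon\geq3$. Put
$$
X=X_0\,(Q^2/R_0^3)^{1/4},
$$
so that $X_0\leq X\ll Q^{1/2}$. Let $\mathcal P$ be the set of primes $p\neq q$ in $(X,2X]$.

\begin{lemma}
\label{gram}
For distinct $p,p'\in\mathcal P$ we have
$$
\|T_p\|^2\ll\frac{Q^\varepsilon}{X^2R_0}+\frac{XR_0^2}{Q^2},\qquad
\langle T_p,T_{p'}\rangle\ll\frac{Q^\varepsilon}{X^3R_0}+\frac{XR_0^2}{Q^2}.
$$
\end{lemma}

\begin{proof}
The mean of the first $p^2$ functions in \eqref{orbit} has average $T_p$ over $\Gamma$, so its norm is at least $\|T_p\|$. After the substitution $z\mapsto p^2z$ this reads
$$
\|T_p\|^2\leq\frac1{p^2}\sum_{b\bmod p^2}\langle U^{b/p^2},U\rangle .
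$$
Corollary~\ref{cor} with $m=1,p,p^2$ gives the first bound.

Given $\gamma_1,\gamma_2\in\Gamma$, there is a $\gamma\in\Gamma$ with $\gamma\equiv\gamma_1\bmod p^2$ and $\gamma\equiv\gamma_2\bmod p'^2$. Hence
$$
\langle U^{1/p}|\gamma_1,\,U^{1/p'}|\gamma_2\rangle=\langle U^{1/p}|\gamma,\,U^{1/p'}|\gamma\rangle=\langle U^{1/p-1/p'},U\rangle .
$$
Averaging over $\gamma_1$ and $\gamma_2$, we see that $|\langle T_p,T_{p'}\rangle|=|\langle U^{1/p-1/p'},U\rangle|$. Corollary~\ref{cor} with $m=pp'$ gives the second bound.
\end{proof}

Fix $s=\frac12+\varepsilon+it$, and put $\Psi=\sum_{p\in\mathcal P}p^{-it}T_p\in\mathcal V$. All estimates below are uniform in $t$. By Lemma~\ref{gram} and the choice of $X$,
\begin{align}
\label{norm}
\|\Psi\|^2\ll\frac{Q^\varepsilon}{XR_0}+\frac{X^3R_0^2}{Q^2}\ll Q^{-\frac12+\varepsilon}R_0^{-\frac14}.
\end{align}

We now bound $M_\Psi(s)$ from below and from above. By \eqref{orbit} and Lemma~\ref{UinV},
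\begin{align}
\label{CT}
(p^2+p)\,C_{T_p}(y)=p^2\,C_\Phi(y/p^2)+\sum_{0<b<p}\eta_b\,C_\Phi(y)+\eta_0\,C_\Phi(p^2y).
\end{align}
Taking Mellin transforms, we get
$$
(p+1)\,M_{T_p}(s)=\Bigl(p^{s-\frac12}+\frac1p\sum_{0<b<p}\eta_b+\eta_0\,p^{\frac12-s}\Bigr)M_\Phi(s).
$$
The last two terms in the bracket have modulus at most one, and $p^\varepsilon\geq3$. Therefore
\begin{align}
\label{lower}
|M_\Psi(s)|\geq|M_\Phi(s)|\sum_{p\in\mathcal P}\frac{p^\varepsilon-2}{p+1}\gg\frac{|M_\Phi(s)|}{\log X}.
\end{align}
For the upper bound we split the integral defining $M_\Psi(s)$ at $y=4X^2$. Below this point we use Cauchy's inequality and Lemma~\ref{bessel}. Above it, all arguments of $C_\Phi$ in \eqref{CT} are at least $1$, so that $C_\Psi(y)\ll X$. This gives
\begin{align}
\label{upper}
M_\Psi(s)\ll Q\|\Psi\|\Bigl(\int_0^{4X^2}y^{\varepsilon-1}dy\Bigr)^{\frac12}+X\int_{4X^2}^\infty y^{\frac{\varepsilon-3}2}dy\ll X^\varepsilon\bigl(Q\|\Psi\|+1\bigr).
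\end{align}

Combining \eqref{norm}, \eqref{lower} and \eqref{upper}, we obtain $M_\Phi(s)\ll Q^{\frac34+2\varepsilon}R_0^{-\frac18}$. By \eqref{mellin} and Stirling's formula the same bound holds for $e^{-|t|}D(s)$. So \eqref{reduce} yields
$$
L\left(\tfrac12,\Sym f\otimes\chi\right)\ll Q^{\frac34+5\varepsilon}R_0^{-\frac18}.
$$
Since $Q=q^\ell$, $R_0=q^{\lfloor2\ell/3\rfloor}$ and $\varepsilon$ is arbitrarily small, Theorem~\ref{mthm} is proved.

%=====================================================================
\end{document}
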